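\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}
\newtheorem{sta}{}[thm]
\newcommand{\ind}{\mathrm{index}}

\title{Minimal Braces via an Exchange Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fabres, Kothari and Carvalho (2021, Minimal Braces, J. Graph Theory 96: 490--509) showed that
every minimal brace, apart from a few explicit families, reduces to a smaller minimal brace: one
deletes an edge, takes the retract, and deletes at most three nearby edges. Their proof rests on
the generation theorem of McCuaig (2001, Brace Generation, J. Graph Theory 38: 124--169) and on his
expansion operations.

\smallskip
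We give a short proof of their full theorem that uses neither. We assume only the Hall-type
characterization of braces and their $3$-connectivity. An uncrossing argument produces a thin edge.
One exchange lemma then leads to a strictly thin edge and also locates the other edges to be
deleted. McCuaig's theorem on strictly thin edges follows as an application.
\end{abstract}

\section{Braces and their retracts}
\label{sec:braces}

Our graphs are finite and have no loops, but they may have parallel edges. We write $G[A,B]$ for a
bipartite graph with color classes $A$ and $B$, and put $n_G:=|V(G)|/2$. The set of neighbors of a
vertex set $X$ is $N(X)$, and the set of edges at a vertex $v$ is $\partial(v)$. A vertex of degree
three is {\it cubic}, and one of larger degree is {\it noncubic}. A set of vertices {\it spans} an
edge if it contains both ends. It is {\it stable} if it spans no edge, and {\it mixed} if it meets
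both color classes.

\subsection{Braces}

A connected graph on two or more vertices is {\it matching covered} if each of its edges lies in a
perfect matching. A cut is {\it tight} if every perfect matching has exactly one edge in it. A
{\it brace} is a bipartite matching covered graph whose only tight cuts are the cuts $\partial(v)$.
The following classical facts (see \cite{plum80,plum86,lova87}) are all that we take from the
literature.

\begin{prp}
\label{prp:hall}
Let $G[A,B]$ be connected, with $|A|=|B|=n\geq 3$. Then $G$ is a brace if and only if
$|N(X)|\geq |X|+2$ whenever $X\subseteq A$ and $1\leq |X|\leq n-2$. In that case $G$ is
$3$-connected; in particular, every vertex has at least three neighbors.
\end{prp}

We shall mostly use this criterion in a symmetric form.

\begin{cor}
\label{cor:stable}
Let $G[A,B]$ be connected, with $|A|=|B|=n\geq 3$.
\begin{enumerate}[(i)]
\item $G$ is a brace if and only if no mixed set of $n-1$ vertices is stable.
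\item If $G$ is a brace, then a mixed set that spans at most one edge has at most $n-1$ vertices.
\end{enumerate}
\end{cor}
\begin{proof}
A set $X\subseteq A$ with $1\leq |X|\leq n-2$ has at most $|X|+1$ neighbors exactly when some
$n-1-|X|$ vertices of $B$ have no neighbor in $X$. This gives (i). If (ii) fails, it fails for a set
of exactly $n$ vertices. This set has two or more vertices in some color class. Delete one of them,
choosing an end of the spanned edge if there is one. The result contradicts (i).
\end{proof}

An edge $f$ of a brace $H$ is {\it superfluous} if $H-f$ is a brace. Every edge that is parallel to
another edge is superfluous.

\subsection{Thin edges}

Let $e$ be an edge of a simple brace $G$ with $n_G\geq 3$. A cubic end of $e$ is an {\it inner
vertex}, its two neighbors in $G-e$ are {\it outer vertices}, and these three vertices form a
{\it triple}. The number of triples is $\ind(e)$. As $G$ is simple and bipartite, the triples are
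disjoint and no outer vertex is an end of $e$.

The {\it retract} $\widehat{G-e}$ arises from $G-e$ by shrinking each triple to one {\it contraction
vertex}, which takes the color of its outer vertices. It is a connected bipartite graph with
$n_G-\ind(e)$ vertices in each class. We identify its edges with those edges of $G-e$ that meet no
inner vertex. The edge $e$ is {\it thin} if the retract is a brace, and {\it strictly thin} if the
retract is a simple brace.

A {\it ladder} consists of disjoint paths $x_1\dots x_k$ and $y_1\dots y_k$, where $k\geq 3$, and
the {\it rungs} $x_iy_i$. Adding $x_kx_1$ and $y_ky_1$ gives a {\it prism}; adding $x_ky_1$ and
$y_kx_1$ instead gives a {\it M\"obius ladder}. A {\it biwheel} consists of an even cycle of length
at least six and two nonadjacent {\it hubs}, one joined to each color class of the cycle. Let
$\mathcal{G}$ consist of $K_2$, $C_4$, the biwheels, and the bipartite prisms and M\"obius ladders.

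McCuaig \cite{mccu01} proved that every simple brace outside $\mathcal{G}$ has a strictly thin edge.
Carvalho, Lucchesi and Murty \cite{clm08} later derived this from the existence of a thin edge, and
in \cite{clm15} they showed that a brace on six or more vertices has two thin edges. Zhang and Li
\cite{zhli26} have recently obtained a linear lower bound on the number of thin edges.

\subsection{Minimal braces}

A brace without superfluous edges is {\it minimal}. Such a brace is simple, and each of its thin
edges has a cubic end. The next two definitions come from Fabres, Kothari and Carvalho \cite{fkc21}.

\begin{Def}
{\sc [Minimality-Preserving Pair]}
Let $e$ be a strictly thin edge of a minimal brace $G$, and let $F\subseteq E(\widehat{G-e})$. The
pair $(e,F)$ is minimality-preserving if $\widehat{G-e}-F$ is a minimal brace.
\end{Def}

\begin{Def}
{\sc [Stable-Extension]}
Take a stable set of a connected bipartite graph $J$ that has exactly two vertices in each color
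class. Add two new adjacent vertices; join one to the two chosen vertices of the first class, and
the other to the two chosen vertices of the second. The result is a stable-extension of $J$.
\end{Def}

The Main Theorem of \cite{fkc21} gives every minimal brace $G\notin\mathcal{G}$ a
minimality-preserving pair with $|F|\leq \ind(e)+1$, and it describes the position of $F$ relative
to $e$. It is deduced there from two results of McCuaig: the theorem quoted above, and the fact that
his expansion operations preserve braces. The deduction takes five lemmas, four of which rebuild
some graph by an expansion.

Our proof needs neither result. It rests on one observation, the Exchange
Lemma~(\ref{lem:exchange}): {\it a superfluous edge of the retract is a thin edge of $G$}, with one
explicit exception. Parallel edges of the retract are superfluous, and so are the members of $F$.
Hence the same lemma serves both to find $e$ and to control $F$.

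Several ingredients have precedents. The witnesses of Section~\ref{sec:thin} are the partitions of
\cite[Corollary~2.1]{fkc21}, and their sides are the critical sets of \cite{zhwa26,zhli26}.
Lemma~\ref{lem:witness} is one direction of \cite[Proposition~3.1]{zhli26}, and that paper also
uncrosses maximal critical sets. The plan of starting from a thin edge and following parallel edges
until a ladder or biwheel appears is that of Carvalho, Lucchesi and Murty \cite{clm08}. From
\cite{fkc21} we keep the preference for index one and the degree count behind part~(i) of the Main
Theorem; special cases of the exchange occur in the proofs of Lemmas~3.9 and~3.10 of that paper. Our
contributions are the extremal choice that proves Theorem~\ref{thm:thin}, the general Exchange Lemma
with its counting proof, and the resulting common proof of the theorems of \cite{mccu01}
and~\cite{fkc21}.

\bigskip
\noindent
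{\bf Organization of this paper:}
Section~\ref{sec:thin} finds a thin edge. Section~\ref{sec:tool} proves the Exchange Lemma and ends
with the statement and proof of the Main Theorem~(\ref{thm:main}). Section~\ref{sec:application}
reads off McCuaig's Theorem.

\section{Existence of a thin edge}
\label{sec:thin}

In this section $G[A,B]$ is a simple brace with $n:=n_G\geq 5$.

\begin{Def}
{\sc [Witness]}
A witness for an edge $e$ is a pair $(X,Y)$, with $X\subseteq A$ and $Y\subseteq B$, such that
$|X|+|Y|=n-1$ and $X\cup Y$ spans $e$ and no other edge. Both $X$ and $Y$ are called sides of $e$.
\end{Def}

\begin{lem}
\label{lem:witness}
An edge $e$ that is not thin has a witness with at least two vertices in each side.
\end{lem}
\begin{proof}
By Corollary~\ref{cor:stable}(i), $\widehat{G-e}$ has a mixed stable set $S'$ of $n-\ind(e)-1$
vertices. For each triple, if its contraction vertex is in $S'$, replace that vertex by the two outer
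vertices; otherwise, add the inner vertex. This gives a mixed set $S$ of $n-1$ vertices that is
stable in $G-e$. It is not stable in $G$, so $(S\cap A,S\cap B)$ is a witness for $e$. In particular
$S$ contains every inner vertex, whence $S'$ is $S$ minus the inner vertices.

Suppose that one side is a single vertex. This is an end of $e$ with only one neighbor among the
$n-2$ vertices of the other side. It is therefore cubic, and so it is an inner vertex. But then $S'$
is not mixed.
\end{proof}

\begin{lem}
\label{lem:uncross}
{\sc [Uncrossing]}
Let $(X,Y)$ and $(X',Y')$ be witnesses for $e=ab$ and $f=a'b'$ respectively, where $a,a'\in A$.
Suppose either that $e=f$, or that $a'\in X$, $a\notin X'$ and $Y\cap Y'\neq\emptyset$. Then
$(X\cap X',Y\cup Y')$ is a witness for $f$, and $(X\cup X',Y\cap Y')$ is a witness for $e$.
\end{lem}
\begin{proof}
Both new pairs are mixed, and neither spans an edge other than $e$ and $f$. If $e\neq f$, then the
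first does not span $e$, since $a\notin X'$; and the second does not span $f$, since $a'\in X$ forces
$b'\notin Y$. By Corollary~\ref{cor:stable}(ii), each has at most $n-1$ vertices. Their sizes add up
to $2n-2$. So each has exactly $n-1$ vertices, and hence neither is stable.
\end{proof}

In particular, since all witnesses have the same size, two witnesses for the same edge satisfy
$X\subseteq X'$ if and only if $Y\supseteq Y'$. Thus either side determines the other.

Call a side of an edge {\it irreducible} if it is not the intersection of two strictly larger sides
of that edge. A largest side of an edge is irreducible. Moreover, for any edge $f$ and any $r\in B$:
\begin{enumerate}[(a)]
\item among the witnesses $(X',Y')$ for $f$ with $r\in Y'$, a largest $X'$ is irreducible;
\item among the witnesses $(X',Y')$ for $f$ with $r\notin Y'$, a largest $Y'$ is irreducible.
\end{enumerate}
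Indeed, let $(X_1,Y_1)$ and $(X_2,Y_2)$ be witnesses for $f$. In (a), if $X'=X_1\cap X_2$ then
$Y'=Y_1\cup Y_2$, so some $Y_i$ contains $r$, and then $X_i=X'$. In (b), if $Y'=Y_1\cap Y_2$ then
some $Y_i$ avoids $r$, and then $Y_i=Y'$.

\begin{thm}
\label{thm:thin}
The brace $G$ has a thin edge.
\end{thm}
\begin{proof}
Suppose not. By Lemma~\ref{lem:witness}, there are irreducible sides with at least two vertices.
Choose a smallest one, $X$, over all edges and both color classes. We may assume that $X\subseteq A$.
Let $(X,Y)$ be the corresponding witness, for the edge $e=ab$ with $a\in X$.

As $X$ is irreducible, the sides of $e$ that properly contain $X$ are closed under intersection. Let
$X^+$ be the least of them, with witness $(X^+,Y^+)$; if there is none, put
$(X^+,Y^+):=(A,\emptyset)$. Fix $r\in Y-Y^+$ and put $M:=X^+-X$. These choices ensure the following.

\begin{sta}
\label{sta:above}
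Every witness $(X^*,Y^*)$ for $e$ with $X^*\supsetneq X$ has $M\subseteq X^*$ and $r\notin Y^*$.
\end{sta}

Let $D:=N(M)-Y$. The set $M$ has no neighbor in $Y^+$, and $1\leq |Y-Y^+|\leq |M|\leq n-2$. So
Proposition~\ref{prp:hall} gives $|D|\geq 2$.

Now let $b'$ be any neighbor of $a$ other than $b$; then $b'\notin Y$. The mixed set
$(X-a)\cup Y\cup\{b'\}$ has $n-1$ vertices and is therefore not stable. Hence $b'$ has a neighbor
$a'\in X-a$. Put $f:=a'b'$. Since $a$ is adjacent to $b'$, no witness for $f$ contains $a$. Thus
Lemma~\ref{lem:uncross} applies to $(X,Y)$ and any witness $(X',Y')$ for $f$ with
$Y\cap Y'\neq\emptyset$.

\begin{sta}
\label{sta:low}
Every witness $(X',Y')$ for $f$ with $r\in Y'$ has $X'=\{a'\}$.
\end{sta}

To see this, take $X'$ largest, so that it is irreducible by (a). Uncrossing gives the witness
$(X\cup X',Y\cap Y')$ for $e$, which contains $r$. By \ref{sta:above}, $X\cup X'=X$. Hence
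$X'\subseteq X-a$, and the choice of $X$ forces $|X'|=1$.

\begin{sta}
\label{sta:D}
$N(a')-b'=D$, and $|D|=2$.
\end{sta}

Lemma~\ref{lem:witness} gives a witness for $f$ with at least two vertices in each side, and it
avoids $r$ by \ref{sta:low}. Among the witnesses $(X',Y')$ for $f$ that avoid $r$, take one with $Y'$
largest. By (b) and the choice of $X$, we have $|Y'|\geq |X|$, that is, $|Y|+|Y'|\geq n-1$. On the
other hand, $b'$ is the only neighbor of $a'$ in $Y\cup Y'$, so $|Y\cup Y'|\leq n-2$. Therefore $Y$
meets $Y'$, and we may uncross.

The witness $(X\cap X',Y\cup Y')$ for $f$ contains $r$. By \ref{sta:low}, $|Y\cup Y'|=n-2$, and the
two remaining vertices of $B$ form $N(a')-b'$. The witness $(X\cup X',Y\cap Y')$ for $e$ avoids $r$,
so it differs from $(X,Y)$. By \ref{sta:above}, $M\subseteq X'-X$. Hence $M$ has no neighbor in $Y'$,
and $D\subseteq B-(Y\cup Y')$. As $|D|\geq 2$, this proves \ref{sta:D}.

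\smallskip
Finally, $a$ has a third neighbor $b''\notin\{b,b'\}$. The set $D$ does not depend on $b'$, so the
same argument yields $a''\in X-a$ with $N(a'')=D\cup\{b''\}$ and $b''\notin D$. Since
$b'\notin N(a'')$, we have $a''\neq a'$, and
\[
\bigl(\{a',a''\},\ B-N(a'')\bigr)
\]
is a witness for $f$. It contains $r$, because $a''$ has no neighbor in $Y$. This
contradicts~\ref{sta:low}.
\end{proof}

\section{The induction tool}
\label{sec:tool}

In the first three subsections, $G[A,B]$ is a minimal brace with $n:=n_G\geq 5$. By
Corollary~\ref{cor:stable}(i), applied to $G-g$ and to $G$, every edge $g$ of $G$ has a witness.

Given a thin edge $e$, we write $H:=\widehat{G-e}$. We label the triples, when present, as
$\{a_1,b_0,a_2\}$ and $\{b_1,a_0,b_2\}$, where $b_0\in B$ and $a_0\in A$ are the inner vertices. The
{\it ends} of an edge of $H$ always mean its ends in $G$.

\subsection{The Exchange Lemma}

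Call an edge $f$ of $H$ {\it exceptional} if $\ind(e)=2$ and, for some outer vertex $v$, the edge $f$
is the unique edge that joins $v$ to a vertex outside the two triples.

\begin{lem}
\label{lem:exchange}
{\sc [Exchange Lemma]}
Let $e$ be a thin edge of $G$, and let $f$ be a superfluous edge of $H$. Then:
\begin{enumerate}[(i)]
\item every end of $f$ that is not an outer vertex is noncubic in $G-e$, and hence in $G$;
\item $f$ is a thin edge of $G$, or $f$ is exceptional.
\end{enumerate}
\end{lem}
\begin{proof}
An end of $f$ that is not outer is itself a vertex of the brace $H-f$, where it has at least three
neighbors. This gives (i).

Suppose that $f$ is not thin. By Lemma~\ref{lem:witness}, it has a witness $(X,Y)$ with
$|X|,|Y|\geq 2$. The set $S:=X\cup Y$ is stable in $G-f$, so it meets each triple either in the two
outer vertices or in at most one vertex. In the first case, replace those two vertices by the
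contraction vertex. In the second, discard the vertex, if any. The resulting set is stable in $H-f$
and has at least $n-1-\ind(e)=n_H-1$ vertices. By Corollary~\ref{cor:stable}(i), it is not mixed. By
symmetry, assume that it has no vertex of the color of $A$.

Then every vertex of $X$ was discarded. At most one vertex is discarded per triple, so $\ind(e)=2$
and $X=\{a_0,a_i\}$ for some $i\in\{1,2\}$. As $f$ does not meet $a_0$, the $n-3$ vertices of $Y$ are
all nonadjacent to $a_0$. Thus $Y=B-\{b_0,b_1,b_2\}$, and $f$ is the unique edge from $a_i$ to this
set. So $f$ is exceptional.
\end{proof}

\subsection{Index one}

\begin{lem}
\label{lem:one}
If $G$ has thin edges of index one, but none of them is strictly thin, then $G$ is a biwheel.
\end{lem}
\begin{proof}
Let $C$ be the set of cubic ends of the thin edges of index one. Take $v\in C$, and such an edge $e$
at $v$. Since $H$ is not simple, it has two parallel edges; in $G$ they join the two outer vertices
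to a common vertex $h$. By the Exchange Lemma, $h$ is noncubic and both edges are thin in $G$. As
each thin edge has a cubic end, both outer vertices belong to $C$.

Thus each vertex of $C$ has exactly one noncubic neighbor, while its other two neighbors lie in $C$
and share their noncubic neighbor. A component of $G[C]$ is therefore a cycle, say of length $2k$,
whose vertices are joined alternately to two noncubic vertices. Its $k$ vertices in $A$ have only
$k+1$ neighbors, so $k\geq n-1$ by Proposition~\ref{prp:hall}. Hence the cycle and the two noncubic
vertices form a spanning biwheel.

Any further edge would join the hubs. A witness for it would contain both hubs and, as $n-1>2$, a
vertex of the cycle. It would then span a second edge, which is impossible.
\end{proof}

\subsection{Index two}

\begin{lem}
\label{lem:two}
If every thin edge of $G$ has index two, and none is strictly thin, then $G$ is a prism or a
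M\"obius ladder.
\end{lem}
\begin{proof}
Let $e=a_0b_0$ be any thin edge, and consider two parallel edges of $H$. Suppose that they are $a_1u$
and $a_2u$, with $u$ outside the triples. By the Exchange Lemma, $u$ is noncubic; so neither edge is
thin, and both are exceptional. The contraction vertex of $\{a_1,b_0,a_2\}$ then has at most two
neighbors in the brace $H$, namely $u$ and the other contraction vertex. This is impossible, and the
same argument applies with the colors interchanged.

Hence at least two edges join $\{a_1,a_2\}$ to $\{b_1,b_2\}$. Each such edge is superfluous in $H$ and
is not exceptional; so it is thin, and its ends are cubic. If two of them shared an end, say $a_1$,
then $N(\{a_0,a_1\})=\{b_0,b_1,b_2\}$, against Proposition~\ref{prp:hall}. This shows the following.

\begin{sta}
\label{sta:rungs}
The four outer vertices of any thin edge span exactly two edges. These are disjoint and thin.
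\end{sta}

By Theorem~\ref{thm:thin} and \ref{sta:rungs}, $G$ contains a ladder whose rungs are all thin. Take a
longest one, with rungs $x_1y_1,\dots,x_ky_k$. Its vertices are cubic in $G$. Let $x$ and $y$ be the
third neighbors of $x_k$ and $y_k$, respectively. The outer vertices of $x_ky_k$ span
$x_{k-1}y_{k-1}$, so $xy$ is a thin edge by \ref{sta:rungs}. By maximality, $x$ or $y$ lies on the
ladder, where it can only be $x_1$ or $y_1$.

This leaves just two vertices of the ladder with an edge unaccounted for, one in each end rung. By
$3$-connectivity the ladder is spanning, and so these two vertices are adjacent. Thus $G$ is a prism
or a M\"obius ladder.
\end{proof}

\subsection{Main Theorem}

The following is Theorem~3.12 of Fabres, Kothari and Carvalho \cite{fkc21}.

\begin{thm}
\label{thm:main}
{\sc [Main Theorem]}
Let $G\notin\mathcal{G}$ be a minimal brace. Then $G$ has a minimality-preserving pair $(e,F)$ for
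which $F$ is empty or the following hold in $G-e$:
\begin{enumerate}[(i)]
\item when $\ind(e)=1$, some outer vertex $v$ satisfies $F\subset\partial(v)$;
\item when $\ind(e)=2$, some adjacent outer vertices $u$ and $w$ satisfy
$F\subset\partial(u)\cup\partial(w)$;
\item the cubic ends of each edge of $F$ are precisely its ends that are outer vertices.
\end{enumerate}
Moreover, $|F|\leq\ind(e)+1$; and if $\ind(e)=1$ and $|F|=2$, then $G$ is isomorphic to a
stable-extension of $J:=\widehat{G-e}-F$.
\end{thm}
\begin{proof}
The simple braces on at most four vertices are $K_2$ and $C_4$. Larger braces have minimum degree at
least three. So a simple brace on six vertices is the M\"obius ladder $K_{3,3}$, and one on eight
vertices contains $K_{4,4}$ minus a perfect matching. The latter graph is the cube, which is a prism
and a brace. Hence $n:=n_G\geq 5$.

If $G$ has a thin edge of index one, let $e$ be a strictly thin edge of index one, given by
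Lemma~\ref{lem:one}. Otherwise all thin edges have index two, and we let $e$ be a strictly thin edge,
given by Lemma~\ref{lem:two}. Put $H:=\widehat{G-e}$, and take any $F$ for which $J=H-F$ is a minimal
brace. We may assume that $F\neq\emptyset$. By Proposition~\ref{prp:hall}, each member of $F$ is
superfluous in $H$, so the Exchange Lemma applies to it. In particular its ends that are not outer
are noncubic, and for (iii) it remains to show that its outer ends are cubic.

\medskip
\noindent
{\bf Case 1:} $\ind(e)=1$, say $e=b_0w$ with $b_0$ cubic.

Each $f\in F$ is thin in $G$ and so has a cubic end. This end is $a_1$ or $a_2$, and the other end is
not outer. This gives (iii). If $F$ met both $\partial(a_1)$ and $\partial(a_2)$, then both vertices
would be cubic, and the contraction vertex would have degree four in $H$ and at most two in the brace
$J$. So we may assume that $a_1$ is cubic and $F\subseteq\partial(a_1)-a_1b_0$. This gives (i) and
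$|F|\leq 2$.

Suppose that $F=\{a_1u_1,a_1u_2\}$. Identifying the contraction vertex with $a_2$, we have
\[
J=G-a_1-b_0,\qquad N(a_1)=\{b_0,u_1,u_2\},\qquad N(b_0)=\{a_1,a_2,w\}.
\]
It suffices to show that $\{a_2,w,u_1,u_2\}$ is stable. If it spans an edge $g$, then one end of $g$
is adjacent to $a_1$ and the other to $b_0$. A witness for $g$ in $G$ therefore avoids $a_1$ and
$b_0$. It is thus a mixed set of $n-1=n_J$ vertices of $J$ that spans only one edge, contrary to
Corollary~\ref{cor:stable}(ii).

\medskip
\noindent
{\bf Case 2:} every thin edge of $G$ has index two.

As $H$ is simple, at most one edge of $G$ joins two outer vertices. Let $f\in F$. If $f$ is thin, then
both its ends are cubic, and hence outer. Otherwise $f$ is exceptional, and has a single outer
end~$v$. Apart from $f$, the vertex $v$ has one edge to an inner vertex, at most one to an outer
vertex, and no others. So $v$ is cubic and is adjacent to an outer vertex.

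In both cases (iii) holds for $f$, an edge $uw$ joining two outer vertices exists, and $f$ meets $u$
or $w$. Since $uw$ is unique, (ii) follows. Besides $uw$, the set $F$ can contain only one exceptional
edge at $u$ and one at $w$. Hence $|F|\leq 3$.
\end{proof}

\section{An application}
\label{sec:application}

No step above used McCuaig's Theorem, so the implication in \cite{fkc21} can now be reversed.

\begin{cor}
{\sc [McCuaig's Theorem]}
A simple brace $G$ without strictly thin edges belongs to $\mathcal{G}$.
\end{cor}
\begin{proof}
We may assume that $n_G\geq 3$. A superfluous edge of $G$ would be strictly thin, of index zero. So
$G$ is minimal and has no minimality-preserving pair. By Theorem~\ref{thm:main}, $G\in\mathcal{G}$.
\end{proof}

This is the form of McCuaig's Theorem on which \cite{fkc21} relies. We do not treat its stronger
form, in which the reduction must preserve a prescribed matching minor.

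\end{document}
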